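\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zee{\mathbb{Z}}
\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Aut{\operatorname{Aut}}
\def\Ker{\operatorname{Ker}}
\def\codim{\operatorname{codim}}
\def\scrO{\mathcal{O}}
\def\scrS{\mathcal{S}}

\begin{document}

\title{On Lifting Principal Homogeneous Spaces and Rational Points to Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, with ring of Witt vectors $W$, and a smooth projective curve $B$ of genus $g$ over $k$. A genus one fibration $f\colon Y\to B$ without multiple fibers represents an element of the Tate--Shafarevich group of its Jacobian. De Jong and Friedman \cite{dJF} studied these surfaces with a view to the finiteness of that group over finite fields. Their theorems on moduli are proved over $\Cee$. To apply complex geometry to the arithmetic problem, one needs to know whether the principal homogeneous spaces and the rational points that occur in characteristic $p$ come from characteristic zero.

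For $K3$ surfaces, Deligne \cite{De} proved that every polarized surface lifts. There a line bundle imposes one equation on the deformation space. In general it imposes $p_g$ equations, and one must show that they stay independent modulo $p$. We do this for genus one fibrations of arbitrary geometric genus. Put $d=\chi(Y;\scrO_Y)$, and consider the condition
\begin{equation}\tag{$*$}
d\geq \max(1,2g),\qquad\text{and $g=0$ if $p=2$.}
\end{equation}
For $B=\Pee^1$, this only asks that $f$ have a singular fiber.

\begin{theorem}\label{lift}
Let $f\colon Y\to B$ be a genus one fibration without multiple fibers satisfying $(*)$, and let $L$ be an $f$-ample line bundle. Let $\mathcal B$ be any lifting of $B$ to $W$. Then there are a finite extension $R$ of $W$, a smooth projective $R$-scheme $\mathcal Y$, a morphism $\mathcal Y\to\mathcal B_R$ and a line bundle $\mathcal L$ on $\mathcal Y$ which together lift $(Y,f,L)$.
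\end{theorem}

Quasi-elliptic fibrations are allowed, and the fiber degree $n$ of $L$ may be divisible by any power of $p$. The main difficulty is the case $p\mid n$, where the torsors of order $n$ under a fixed Jacobian can move in continuous families, as Artin discovered \cite{Ar2}. Theorem~\ref{lift} follows from a statement about the stack $\scrS_{d,n}$ over $W$ of polarized genus one fibrations over $\mathcal B$, with rational double points allowed (Definition~\ref{stack}).

\begin{theorem}\label{flat}
Assume $(*)$. Along its closed fiber, $\scrS_{d,n}$ is flat over $W$ and a local complete intersection of relative dimension $10d$. The general member of every irreducible component of the closed fiber is a smooth surface with irreducible fibers.
\end{theorem}

\begin{corollary}\label{order}
Let $f\colon Y\to B$ be as in Theorem~\ref{lift}.
\begin{enumerate}
\item[\rm(i)] If $Y$ has order $n$, then it is the specialization of a genus one fibration of order $n$ in characteristic zero.
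\item[\rm(ii)] If $D$ is an $f$-nef divisor of fiber degree $n>0$, then $(Y,\scrO_Y(D))$ deforms over $k$ to a pair whose fibration has irreducible fibers.
\end{enumerate}
\end{corollary}

For $B=\Pee^1$, part (ii) is the analogue of \cite[Theorem 4.1]{dJF} whose truth in positive characteristic is suggested there.

In Theorem~\ref{lift}, a surface with a section will usually lift to one without a section. To lift a rational point of an elliptic curve, we must keep two line bundles at once.

\begin{theorem}\label{points}
Let $p\geq5$. Let $\pi\colon X\to\Pee^1$ be an elliptic surface with zero section $\sigma$ and $d\geq 1$, and let $P$ be a section of infinite order. Then $(X,\pi,\sigma,P)$ lifts to a finite extension $R$ of $W$. The lifting of $X$ is a smooth proper algebraic space over $R$, and it is projective if all fibers of $\pi$ are irreducible.
\end{theorem}

The essential step is the following Noether--Lefschetz theorem, which over $\Cee$ is due to Cox \cite{Cox}.

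\begin{theorem}\label{NL}
Let $p\geq 5$ and $d\geq1$. In the space of minimal Weierstrass equations $y^2=x^3+ax+b$, with $a\in H^0(\scrO_{\Pee^1}(4d))$ and $b\in H^0(\scrO_{\Pee^1}(6d))$, every irreducible subvariety whose geometric generic member has positive Mordell--Weil rank has codimension at least $p_g=d-1$.
\end{theorem}

\begin{corollary}\label{tate}
Let $X\to\Pee^1$ be an elliptic surface with $d\geq1$ over a finite field of characteristic $p\geq5$, and let $\ell\neq p$. The Tate--Shafarevich group of its generic fiber is finite if and only if the Frobenius invariants in $H^2(X_{\overline{\mathbb F}_p};\mathbb Q_\ell(1))$ lie in the span of the zero section, the fiber components, and the specializations of Hodge classes on liftings of $X_{\overline{\mathbb F}_p}$.
\end{corollary}

\begin{remark}
Corollary~\ref{tate} is only a reformulation of the finiteness conjecture. We prove no new case of that conjecture.
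\end{remark}

Katsura and Ueno \cite{KU} asked whether every elliptic surface of Kodaira dimension one lifts. Partsch \cite{Pa} found counterexamples among elliptic fiber bundles, for which $d=0$, so some hypothesis is needed in Theorem~\ref{lift}. We do not claim that $(*)$ is optimal for $g>0$. Bragg \cite{Br} extended Deligne's theorem to $K3$ surfaces with a Brauer class. For $p_g\geq2$, the closest work is that of Urbanik and Yang \cite{UY}. They use unlikely intersections to lift line bundles on general members of a family when $p$ is sufficiently large, with applications to elliptic surfaces with a section. The results above apply to every member of the family, and the conditions on $p$ do not depend on $d$.

Both lifting theorems are reduced, as in \cite{De}, to upper bounds for dimensions in characteristic $p$. For principal homogeneous spaces, the excess parameters are counted by the unipotent part of the formal Brauer group. We define this group for all Weierstrass equations, however degenerate. The loci where it has a large unipotent part are then cones in an affine space, so they meet the linear subspace of everywhere singular cubics. On that subspace the group comes from the generalized Jacobian of a double cover of $B$, and the count is elementary.

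For rational points, a first order calculation gives the right bound except in one degenerate case. That case is the analogue of a family of curves with moving cusps, which is the usual source of excess dimension in characteristic $p$. We control it with Manin's second order operator.

Section 1 treats the formal group, and Section 2 uses it to count moduli. Theorems~\ref{lift} and~\ref{flat} are proved in Section 3. Sections 4 and 5 are independent of the first three and prove Theorems~\ref{NL} and~\ref{points}.

\medskip
\noindent\textbf{Conventions:} As in \cite{dJF}, a \textsl{genus one fibration} is smooth, projective and relatively minimal, and $f$ is smooth at some point of each fiber. Its \textsl{order} is the least positive fiber degree of a divisor. We write $\omega=f_*\omega_{Y/B}$, a line bundle of degree $d$. An \textsl{elliptic surface} has a zero section. The letter $\Omega$ denotes an algebraically closed extension of $k$. Condition $(*)$ is assumed in Sections 1--3. It implies that $H^0(\omega^{-1})=0$ and $H^1(\omega^i)=0$ for $i\geq1$.

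\section{A formal group}

In this section the ground field is any algebraically closed field of characteristic $p$, and $\omega$ is a fixed line bundle of degree $d$ on $B$. Let
$$A=\bigoplus_{i\in\{1,2,3,4,6\}}H^0(B;\omega^i).$$
Every $a\in A$ defines a family of plane cubics $X_a\to B$ by
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .$$
We impose no condition on the discriminant. The smooth locus $G_a$ of $X_a\to B$ is a smooth commutative group scheme with Lie algebra $\omega^{-1}$. The group $\Gamma$ of coordinate changes is an extension of $\Gm$ by a unipotent group with underlying variety $\bigoplus_{i=1}^3H^0(\omega^i)$. Hence
\begin{equation}\label{dimA}
\dim A-\dim\Gamma=10d+1-2g .
\end{equation}
The subgroup $\Gm$ acts on $A$ with positive weights.

Let $V$ be a field or a discrete valuation ring over the ground field, and let $a\in A(V)$. For a nilpotent $V$-algebra $\mathcal N$, put
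$$\Phi_a(\mathcal N)=H^1\bigl(B_V;\widehat G_a(\scrO_{B_V}\otimes_V\mathcal N)\bigr).$$
The coefficient sheaf has a finite filtration with quotients $\omega^{-1}\otimes\mathcal N^i/\mathcal N^{i+1}$, so its $H^0$ and $H^2$ vanish. Thus $\Phi_a$ is exact. By the usual criterion (\cite{Zi}; compare \cite{AM}), it is a smooth commutative formal group of dimension $h^1(\omega^{-1})=d+g-1$, and its formation commutes with base change. For a smooth surface it is the formal Brauer group. When $V$ is a field, define
$$u(a)=\max_{N\geq1}\dim\Phi_a[N],$$
where $\dim$ is the Krull dimension of the complete local ring of the kernel of $N$. This number is invariant under $\Gamma$ and under field extension. It plays the role of the dimension of the Tate--Shafarevich group studied in \cite{Mi,Ul}.

\begin{lemma}\label{semi}
The function $u$ does not decrease under specialization.
\end{lemma}
\begin{proof}
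Let $V$ be a discrete valuation ring with uniformizer $\varpi$, and write $\Lambda=V[[x_1,\dots,x_r]]/I$ for the ring of $\Phi_a[N]$. Let $\mathfrak p=(x_1,\dots,x_r)$, a nonmaximal prime of $\Lambda$. Over the fraction field, the kernel of $N$ is represented by the completion of $\Lambda_{\mathfrak p}$. Now $\dim\Lambda_{\mathfrak p}\leq\dim\Lambda-1\leq\dim\Lambda/\varpi\Lambda$.
\end{proof}

Let $A_0\subseteq A$ be the linear subspace $a_3=a_4=a_6=0$.

\begin{lemma}\label{nodal}
For $j\geq1$, the set of $a\in A_0$ with $u(a)\geq j$ is contained in a closed subset of $A_0$ of codimension at least $j+1$.
\end{lemma}
\begin{proof}
We may assume that $j\leq d+g-1$. For $a\in A_0$, let $\rho\colon C\to B$ be the double cover $s^2+a_1s=a_2$ inside the total space of $\omega$. Setting $s=y/x$ exhibits $X_a$ as a $\Pee^1$-bundle in which $C$ has been pinched to a section. Therefore $G_a=\rho_*\Gm/\Gm$, and $\Phi_a$ is the formal completion of $\Pic^0C/\rho^*\Pic^0B$. A semiabelian variety has finite $N$-torsion, so $u(a)$ is at most the dimension of the unipotent part of $\Pic^0C$.

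If $C$ is reduced, this dimension is $\sum_{z\in B}u_z$. Here $u_z=0$ if $C$ is smooth over $z$. Otherwise $u_z$ is $\delta_z$ or $\delta_z-1$, according as the singular point over $z$ has one branch or two, where $\delta_z$ is its $\delta$-invariant.

\smallskip\noindent\emph{The case $p\neq2$.} The cover depends only on $c=a_1^2+4a_2$, so we may compute codimensions in $H^0(\omega^2)$, which has dimension $2d+1-g$. The point $c=0$ has codimension $2d+1-g\geq d+g\geq j+1$. Suppose that $c\ne0$ and that $c$ vanishes to order $m_z\geq1$ at $z$. Then $u_z=\lfloor(m_z-1)/2\rfloor$.

If $j\leq d-g$, choose an effective divisor $D\leq\sum u_zz$ of degree $j$ and a point $z\in D$. Then $c$ vanishes on $2D+z$. These are $2j+1$ independent conditions, since $2d-2j-1>2g-2$. As $(D,z)$ depends on $j$ parameters, the codimension is at least $j+1$.

If $j>d-g$, then $j\geq g+1$. The section $c$ has at most $2d-2j$ distinct zeros, so it depends on at most $2d-2j+1$ parameters. The codimension is at least $2j-g\geq j+1$.

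\smallskip\noindent\emph{The case $p=2$.} Here $B=\Pee^1$ and $j\leq d-1$. Let $I$ be the variety of quadruples $(D,s_0,a_1,a_2)$, with $D$ effective of degree $j$ and $s_0\in H^0(\omega|_D)$, such that
$$a_1\equiv0\bmod D,\qquad a_2\equiv s_0^2+a_1s_0\bmod 2D .$$
Given the first congruence, the second does not depend on a local lifting of $s_0$. The variety $I$ is an iterated affine bundle over $\operatorname{Sym}^j\Pee^1$. It is therefore irreducible, of dimension $2j+\dim A_0-3j$.

A point of $I$ gives a double cover $C'\to B$ dominating $C$, generated locally by $(s-s_0)/h$, where $h$ is an equation for $D$. This cover is \'etale exactly where $a_1/h$ is nonzero. The quadruples for which $C'$ fails to be \'etale over some point of $D$ thus form a proper closed subset $I'\subset I$, and $\dim I'\leq\dim A_0-j-1$.

It remains to see that the image of $I'$ contains every $a$ with $u(a)\geq j$. If $C$ is nonreduced, then $a_1=0$ and $a_2$ is a square, and any $D$ will do. If $C$ is reduced, take $D\leq\sum u_zz$ of degree $j$, and let $C'$ be the partial normalization of colength $D$. Over each point of $D$, the curve $C'$ is either singular or has only one branch. In neither case is it \'etale.
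\end{proof}

\begin{proposition}\label{cone}
Let $Z\subseteq A$ be an irreducible closed $\Gamma$-stable subvariety, and let $j$ be the value of $u$ at its generic point. If $j\geq1$, then $\codim Z\geq j+1$.
\end{proposition}
\begin{proof}
Since $Z$ is closed and $\Gm$-stable, it contains $0$. Hence $Z\cap A_0$ is nonempty, and its codimension in $A_0$ is at most the codimension of $Z$ in $A$. By Lemma~\ref{semi}, $u\geq j$ on all of $Z$. Apply Lemma~\ref{nodal}.
\end{proof}

\section{Counting moduli}

\begin{definition}\label{stack}
Fix a lifting $\mathcal B$ of $B$ to $W$. For a $W$-scheme $T$, an object of $\scrS_{d,n}(T)$ is a flat proper morphism $f\colon Y\to\mathcal B_T$ of finite presentation, with an $f$-ample line bundle $L$ of fiber degree $n$, such that:
\begin{enumerate}
\item[(i)] every geometric fiber of $f$ is a Gorenstein curve with $h^0(\scrO)=1$, with trivial dualizing sheaf, and with at least one smooth point;
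\item[(ii)] every geometric fiber of $Y\to T$ is a surface with at worst rational double points and with $\chi(\scrO)=d$.
\end{enumerate}
\end{definition}

These conditions are open, so the theory of Hilbert schemes shows that $\scrS_{d,n}$ is an algebraic stack, locally of finite type over $W$. The minimal resolution of a surface as in (ii) is a genus one fibration. Conversely, a genus one fibration with an $f$-nef divisor $D$ of fiber degree $n>0$ gives a point of $\scrS_{d,n}$, once the fiber components orthogonal to $D$ are contracted.

We count dimensions by fields of definition. For an object $z$ over $\Omega$, let $m(z)$ be the least transcendence degree over $k$ of an algebraically closed subfield of $\Omega$ over which $z$ is defined. An integral algebraic stack $\mathcal Z$ of finite type over $k$ is generically a gerbe over an algebraic space. Hence, for a geometric generic point $z$,
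\begin{equation}\label{gerbe}
\dim\mathcal Z=m(z)-\dim\Aut z .
\end{equation}

The group $G_a$ acts on $X_a$ by translations. A class $\xi\in H^1_{\text{\rm \'et}}(B;G_a)$ therefore defines a twist $X_a^\xi\to B$, as in \cite[Section 4]{dJF}.

\begin{lemma}\label{torsors}
Let $k_2\subseteq\Omega$ be algebraically closed, and suppose that $\omega$ and $a$ are defined over $k_2$. Let $\xi\in H^1(B_\Omega;G_a)$ be a torsion class. Then $Y'=X_a^\xi\to B_\Omega$ is defined over an extension of $k_2$ of transcendence degree at most $u(a)$.
\end{lemma}
\begin{proof}
Suppose that $N\xi=0$. By spreading out, we find an irreducible affine $k_2$-variety $T$, an $N$-torsion class $\eta\in H^1(B\times T;G_a)$, and a point $t\in T(\Omega)$ such that the twist by $\eta_t$ is isomorphic to $Y'$ over $B_\Omega$. Choose such data with $\dim T$ minimal, and suppose that $\dim T>u(a)$.

The class $\eta-\eta_t$ defines a morphism from the completion of $T_\Omega$ at $t$ to $\Phi_a[N]$. Its fiber over the origin has positive dimension. So there is a nonconstant arc $\Spec\Omega[[s]]\to T_\Omega$ through $t$ along which $\eta=\eta_t$ to every finite order. Since $H^0(\omega^{-1})=0$, an isomorphism of the corresponding torsors which is the identity at $s=0$ is unique at each order. These isomorphisms are therefore compatible. By Grothendieck's existence theorem, the family of twists over $\Omega[[s]]$ is isomorphic to the constant family $Y'$.

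Spreading out this isomorphism gives a constructible subset of $T_\Omega$ of positive dimension, over which all twists are isomorphic to $Y'$. Some $\varphi\in k_2[T]$ takes infinitely many values on this subset, hence all but finitely many values. In particular it takes a value $c\in k_2$. We may then replace $T$ by a component of the hypersurface $\varphi=c$, which contradicts minimality.
\end{proof}

\begin{proposition}\label{count}
Every $(Y,f,L)\in\scrS_{d,n}(\Omega)$ satisfies $m(Y,f,L)\leq10d+1$. If equality holds, then $Y$ is smooth and all fibers of $f$ are irreducible.
\end{proposition}
\begin{proof}
Let $\widetilde Y$ be the minimal resolution of $Y$. In each fiber of $\widetilde Y\to B_\Omega$, choose a component of multiplicity one and contract the others. This gives a projective surface $Y'$ with rational double points and integral fibers. \'Etale locally on the base, $Y'$ has a section in its smooth locus, and it is then a Weierstrass cubic. Changes of section are translations. Since $H^1(\omega^i)=0$ for $i\geq1$, the associated cubic with section has a global equation. Thus $Y'=X_a^\xi$ for some $a$ and $\xi$. The class $\xi$ is killed by the fiber degree of an ample line bundle on $Y'$.

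The bundle $\omega$ is defined over an algebraically closed field $k_1$ of transcendence degree at most $g$ over $k$. Form $A$ and $\Gamma$ over $k_1$, and let $Z$ be the smallest closed $\Gamma$-stable $k_1$-subvariety of $A$ containing $a$. It is irreducible, and the value of $u$ at its generic point is $u(a)$.

The stabilizer of $a$ in $\Gamma$ is finite. Otherwise $\mathbb G_a$ or $\Gm$ would act nontrivially on the generic fiber of $X_a$. That fiber would then be rational over a separable extension, whereas it is a regular curve of arithmetic genus one. Apply \eqref{gerbe} over $k_1$ to $[Z/\Gamma]$. By \eqref{dimA}, after a change of coordinates $a$ is defined over a field of transcendence degree at most
$$g+(10d+1-2g)-\codim Z$$
over $k$. By Lemma~\ref{torsors}, defining $Y'$, and hence $\widetilde Y$, requires at most $u(a)$ further parameters. Since $h^1(\scrO_{\widetilde Y})=g$, defining the pullback of $L$ to $\widetilde Y$ requires at most $g$ more. This pullback determines $(Y,L)$. Altogether,
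$$m(Y,f,L)\leq10d+1-\bigl(\codim Z-u(a)\bigr).$$
By Proposition~\ref{cone}, the right side is at most $10d+1$, with equality only if $Z=A$.

Finally, the generic $X_a$ is a smooth surface. It is always smooth along the zero section. To be singular at a given point of the threefold with coordinates $x,y$ over $B$ imposes four independent conditions, on the values of $a_3$ and $a_4$ and the $1$-jet of $a_6$. So if $Z=A$, then $Y'$ is smooth, and $Y=\widetilde Y=Y'$.
\end{proof}

\section{Existence of liftings}

\begin{proof}[Proof of Theorem~\ref{flat}]
Write $\scrS=\scrS_{d,n}$. Every object of $\scrS$ has $\Gm$ in its automorphism group. By \eqref{gerbe} and Proposition~\ref{count},
\begin{equation}\label{upper}
\dim\scrS_k\leq10d .
\end{equation}

Let $z=(Y,f,L)\in\scrS(k)$. A deformation of $z$ is a deformation of the representable morphism from $Y$ to $\mathcal B\times B\Gm$. Let $\mathcal T$ be the dual of the cotangent complex of $Y\to B\times B\Gm$. As $Y$ is a local complete intersection, $\mathcal T$ is perfect of amplitude $[0,1]$. The groups $\mathbb H^i(Y;\mathcal T)$, for $i=0,1,2$, govern automorphisms, deformations and obstructions \cite{Ol}. Write $h^i$ for their dimensions. The sheaf $\mathcal H^1(\mathcal T)$ is supported where $f$ is not smooth, hence in dimension at most one, so $\mathbb H^3(Y;\mathcal T)=0$.

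In the Grothendieck group, $[\mathcal T]=[T_Y]-[f^*T_B]+[\scrO_Y]$, where $T_Y$ is the virtual tangent bundle. Riemann--Roch for local complete intersections gives $\chi(T_Y)=2K_Y^2-10d=-10d$ and $\chi(f^*T_B)=d$. Hence
$$h^1-h^2=10d+h^0 .$$
The miniversal deformation ring $\Lambda$ of $z$ is the quotient of $W[[x_1,\dots,x_{h^1}]]$ by $h^2$ elements. If $U\to\scrS$ is a smooth chart of relative dimension $e$, the complete local ring of $U$ at a $k$-point over $z$ is a power series ring over $\Lambda$ in $e-h^0$ variables. Thus \eqref{upper} gives
$$\dim\Lambda/p\Lambda=h^0+\dim_z\scrS_k\leq h^1-h^2 .$$
It follows that $p$ and the $h^2$ equations form a regular sequence. So $\Lambda$ is a complete intersection, flat over $W$, and $\scrS_k$ has pure dimension $10d$. Equality then holds in Proposition~\ref{count} at every generic point of $\scrS_k$, which proves the last assertion.
\end{proof}

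\begin{proof}[Proof of Theorem~\ref{lift} and Corollary~\ref{order}]
A complete noetherian local $W$-algebra with residue field $k$, in which $p$ is not nilpotent, has a local homomorphism to a finite extension $R$ of $W$. Hence every $k$-point of $\scrS$ extends to an $R$-point. If $Y$ is smooth, so is the lifting. This proves Theorem~\ref{lift}.

Let $D$ be $f$-nef of fiber degree $n>0$, and consider the corresponding point of $\scrS(k)$. By Theorem~\ref{flat}, it lifts to characteristic zero, and it also deforms along a curve over $k$ to a smooth surface with irreducible fibers. After a finite base change, each of these families has a simultaneous resolution by an algebraic space \cite{Ar1}. The special fiber is $Y$, and the pulled back line bundle restricts to $\scrO_Y(D)$. This proves (ii).

For (i), choose an irreducible multisection $D$ of degree $n$, which is $f$-nef \cite[Section 2]{dJF}. The order of the geometric generic fiber of the lifting divides $n$. It is also a multiple of $n$, because divisors specialize.
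\end{proof}

\section{The Noether--Lefschetz locus}

From now on $p\geq5$, $B=\Pee^1$ and $\omega=\scrO(d)$ with $d\geq1$. The pairs $(a,b)$ form an affine space of dimension $10d+2$. Put $\Delta=4a^3+27b^2$. A pair is \textsl{minimal} if $\Delta\neq0$ and there is no geometric point where $a$ vanishes to order at least $4$ and $b$ to order at least $6$. Theorem~\ref{NL} is equivalent to the following.

\begin{proposition}\label{trdeg}
Let $(a,b)$ be a minimal pair over $\Omega$, defining an elliptic curve $E$ over $\Omega(t)$ of positive rank. Then the coefficients of $a$ and $b$ generate a field of transcendence degree at most $9d+3$ over $k$.
\end{proposition}

Let $k_1\subseteq\Omega$ be a finitely generated extension of $k$ containing these coefficients. Put $K=k_1(t)$ and $T=\operatorname{Der}_k(k_1)$, so that $\dim_{k_1}T$ is the transcendence degree of $k_1$. Extend each $\xi\in T$ to $K$ by $\xi t=0$. It then commutes with $\partial=\partial/\partial t$. For a derivation $\delta$, set
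$$\theta(\delta)=2a\,\delta b-3b\,\delta a .$$
Thus $\theta(\xi)$ is a section of $\scrO(10d)$ for $\xi\in T$, and $\theta(\partial)\,dt$ is a section of $\omega^{10}\otimes\Omega^1_{\Pee^1}\cong\scrO(10d-2)$.

\subsection{The inseparable case}

Suppose that $\theta(\partial)=0$, and take $k_1$ to be generated by the coefficients of $a$ and $b$. If $ab=0$, then $\dim T\leq6d+1$. Otherwise $\partial$ kills $b^2/a^3$, and hence also its logarithmic derivatives $\theta(\xi)/ab$. So the nonzero polynomials $\theta(\xi)$ have ratios in $k_1(t^p)$, and their degrees are congruent modulo $p$. Therefore $\dim\theta(T)\leq10d/p+1\leq2d+1$. An element $\xi$ of $\Ker\theta$ is determined by $\xi a$. Hence $\dim T\leq6d+2$, and the proposition holds.

For the rest of this section, assume that $\theta(\partial)\neq0$. Then $ab\neq0$ and $\partial j(E)\neq0$. The group $E(\Omega(t))$ is finitely generated and infinite, so we can choose
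$$P\in E(\Omega(t)),\qquad P\notin pE(\Omega(t)).$$
Write the coordinates of $P$ as reduced fractions with monic denominators. We take $k_1$ to be generated by their coefficients and those of $a$ and $b$.

\subsection{The Manin connection}

We recall the connection attached to a point (\cite{Ma}; see also \cite{Co,AB}). For an elliptic curve $E$ over a base $S$ and $P\in E(S)$, the de Rham realization of the $1$-motive $[\Zee\to E]$, $1\mapsto P$, is an extension
$$0\to H\to M\to\scrO_S\to0$$
of bundles with integrable connection $\nabla$, compatible with base change. Here $H=H^1_{\rm dR}(E/S)$ contains $\omega$, and $H/\omega=\omega^{-1}$. The Hodge filtration is a subbundle $M_0\subset M$ which surjects onto $\scrO_S$, with $M_0\cap H=\omega$. We use three standard facts.
\begin{enumerate}
\item[(a)] For a derivation $\delta$, the Kodaira--Spencer map $\kappa(\delta)\colon\omega\to\omega^{-1}$ induced by $\nabla_\delta$ is a fixed nonzero constant times $\theta(\delta)/\Delta$, in the basis $dx/2y$.
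\item[(b)] Suppose that $\delta a=\delta b=0$ and that $e\in M_0$ lifts $1$. Then $\nabla_\delta e\bmod\omega$ is, up to sign, the derivative of $P$ along $\delta$. It vanishes only if $\delta$ kills the coordinates of $P$.
\item[(c)] Let $E$ be the Tate curve with parameter $q$ over a complete field, and let $P$ be the class of $\tau\in\Gm$. There is a basis $e_0,e_1,e_2$ of $M$ such that, for continuous derivations $\delta$,
$$\nabla_\delta e_0=\frac{\delta \tau}{\tau}\,e_2,\qquad\nabla_\delta e_1=\frac{\delta q}{q}\,e_2,\qquad\nabla_\delta e_2=0 .$$
Here $e_0\in M_0$ lifts $1$, $e_1$ is the canonical differential, and $e_2\in H$ lifts the dual generator of $\omega^{-1}$ up to sign.
\end{enumerate}
Fact (c) expresses the uniformization of $[\Zee\to E]$ by $[\Zee^2\to\Gm]$.

We return to $E$ over $K$. Since $\kappa(\partial)\neq0$, there is a unique $e\in M_0$ lifting $1$ with $\nabla_\partial e\in\omega$. For $\xi\in T$, define
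$$\nu(\xi)=\nabla_\xi e\bmod\omega,\qquad f_\xi=\frac{\kappa(\xi)}{\kappa(\partial)}=\frac{\theta(\xi)}{\theta(\partial)} .$$
Then $\nu(\xi)$ is a rational section of $\omega^{-1}$, and $f_\xi\partial$ is a rational vector field on $\Pee^1_{k_1}$. Both are $k_1$-linear in $\xi$, and both are unchanged if $t$ is replaced by $1/t$.

If $\nu(\xi)=0$, then $\nabla_\xi e$ is a rational section of $\omega$. Reducing $\nabla_\partial\nabla_\xi e=\nabla_\xi\nabla_\partial e$ modulo $\omega$ gives
\begin{equation}\label{second}
\nabla_\xi e=f_\xi\,\nabla_\partial e\qquad(\xi\in\Ker\nu).
\end{equation}
The next lemma is a form of the theorem of the kernel in characteristic $p$; compare Voloch \cite{Vo}.

\begin{lemma}\label{kernel}
$\nabla_\partial e\neq0$.
\end{lemma}
\begin{proof}
Over a finite separable extension $K'\cong\Omega((s))$ of the completion of $\Omega(t)$ at a pole of $j(E)$, the curve $E$ is a Tate curve. In the notation of (c), $e=e_0-\mu e_1$, where $d\tau/\tau=\mu\,dq/q$ and $dq\neq0$. Hence $\nabla_\partial e=-(\partial\mu)e_1$.

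Suppose that this vanishes. Then $\mu$ is a $p$-th power, and the Cartier operator gives $d\tau/\tau=\mu^{1/p}dq/q$. So $\mu$ is the class of an integer $i$, and $\tau q^{-i}$ is a $p$-th power. Thus $P=pQ$ with $Q\in E(K')$. The point $Q$ is algebraic over $\Omega(t)$, and it is separable because $K'/\Omega(t)$ is. Since $j(E)$ is not a $p$-th power, $E$ has no separable point of order $p$. Therefore $Q$ is Galois invariant, contrary to the choice of $P$.
\end{proof}

\subsection{Estimates for the poles}

Let $T_0=\Ker\nu\cap\Ker\theta\subseteq T$.

\begin{lemma}\label{poles}
There are effective divisors $D_1,D_2,D_3$ on $\Pee^1_{k_1}$, with $D_3\leq D_1$ and $\deg(D_1+D_2+D_3)\leq10d-2$, such that:
\begin{enumerate}
\item[\rm(i)] $\nu(\xi)\in H^0(\omega^{-1}(D_1))$ for $\xi\in T$;
\item[\rm(ii)] $f_\xi\partial\in H^0(T_{\Pee^1}(D_2))$ and $\nabla_\xi e\in H^0(\omega(2D_1))$ for $\xi\in\Ker\nu$;
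\item[\rm(iii)] $\dim T_0\leq\deg D_3+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be a closed point of $\Pee^1_{k_1}$, which we may suppose finite, with normalized valuation $v$ and uniformizer $\varpi$. Its residue field need not be separable over $k_1$. Throughout, $\delta$ stands for $\partial$ or an element of $T$. Every such $\delta$ preserves the local ring at $z$. Put
$$s=\begin{cases}0,&\text{if $v(\Delta)\leq1$};\\
2,&\text{if $v(a)>0$, $v(b)>0$ and $3v(a)\equiv2v(b)\bmod p$};\\
1,&\text{otherwise}.\end{cases}$$
Then $s\leq v(\Delta)$, and we claim that $v(\theta(\delta))\geq s$. For $s=2$, this holds because $\theta(\delta)/ab$ is the logarithmic derivative of $b^2/a^3$, whose valuation is divisible by $p$. For $s=1$, either $a$ and $b$ both vanish at $z$, or both are units and we use $27b\,\theta(\delta)=a\,\delta\Delta-3\Delta\,\delta a$. So, with $\varphi=v(\theta(\partial))-s\geq0$,
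$$v(f_\xi)\geq-\varphi\qquad(\xi\in T).$$

\smallskip\noindent\emph{A local basis.} Let $w=\min(v(a)/4,v(b)/6)$. By minimality $0\leq w<1$, and $w=0$ if $s=0$. Adjoin $\varpi^w$ to the completion of $K$ and make an unramified extension. We obtain a tame extension $K'$ over which $E$ has good or split multiplicative reduction. Extend $v$ and $\delta$ to $K'$. Then $v(\delta h)\geq v(h)-1$ for all $h\in K'$, and $\delta$ preserves the valuation ring if $w=0$.

Choose a basis $e_0,e_1,e_2$ of $M\otimes K'$, with $e_0\in M_0$ lifting $1$, $e_1\in\omega$ and $e_2\in H$. In the case of good reduction, take a basis over the valuation ring. In the multiplicative case, take the basis of (c); if $s=0$, then $v(q)=1$ and $K'$ is unramified, and we take $\tau$ to be a unit. Write
$$\nabla_\delta e_0=\beta_0(\delta)e_1+\nu_0(\delta)e_2,\qquad\nabla_\delta e_1=\beta_1(\delta)e_1+\kappa_0(\delta)e_2 .$$
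Let $\varepsilon=\min(s,1)$. In all cases,
$$v(\beta_0(\delta)),\ v(\beta_1(\delta)),\ v(\nu_0(\delta))\ \geq\ -\varepsilon .$$
Measured against the generator $dx/2y$ of $\omega=\scrO(d)$, the element $e_1$ has valuation $w$, and the image of $e_2$ in $\omega^{-1}$ has valuation $-w$. By (a),
$$v(\kappa_0(\partial))=v(\theta(\partial))-v(\Delta)+2w\leq\varphi+2w .$$
Put $\gamma=v(\nu_0(\partial))\in[-\varepsilon,\infty]$. Then $e=e_0-\mu e_1$, where
$$\mu=\nu_0(\partial)/\kappa_0(\partial),\qquad v(\mu)\geq\gamma-\varphi-2w .$$

\smallskip\noindent\emph{The divisors.} Define nonnegative integers
$$r_z=\lfloor\max(\varepsilon,\varphi-\gamma)+w\rfloor,\qquad c_z=\lfloor\min(\varphi,\varepsilon+\gamma)\rfloor .$$
Let $D_1=\sum r_zz$ and $D_2=\sum c_zz$, and let $D_3$ be the sum of the points with $s=2$. Since $r_z\geq\varepsilon$, we have $D_3\leq D_1$. The maximum and the minimum above add up to $\varphi+\varepsilon$, and $w<1$. Hence
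$$r_z+c_z\leq\varphi+\varepsilon=v(\theta(\partial))-(s-\varepsilon).$$
So $D_1+D_2+D_3$ is bounded by the divisor of $\theta(\partial)\,dt$, which has degree $10d-2$.

\smallskip\noindent\emph{Proof of} (i) \emph{and} (ii). We have
$$\nu(\xi)=\bigl(\nu_0(\xi)-f_\xi\nu_0(\partial)\bigr)e_2\bmod\omega .$$
The integer $v(\nu(\xi))$ is thus at least $\min(-\varepsilon,\gamma-\varphi)-w$, and so at least $-r_z$. This proves (i).

Suppose that $\nu(\xi)=0$. Then $f_\xi\nu_0(\partial)=\nu_0(\xi)$, so $v(f_\xi)\geq-\varepsilon-\gamma$. Together with $v(f_\xi)\geq-\varphi$, this gives $v(f_\xi)\geq-c_z$. Moreover,
$$\nabla_\xi e=\bigl(\beta_0(\xi)-\xi\mu-\mu\beta_1(\xi)\bigr)e_1 .$$
If $r_z=0$, then $s=w=0$ and $\mu$ is integral, so $\nabla_\xi e$ is regular at $z$. In general,
$$v(\nabla_\xi e)\geq\min(0,\gamma-\varphi-2w)-1+w\geq-1-\bigl(\max(\varepsilon,\varphi-\gamma)+w\bigr).$$
As the left side is an integer, it is at least $-1-r_z$. This is at least $-2r_z$ when $r_z\geq1$, which proves (ii).

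\smallskip\noindent\emph{Proof of} (iii). For $\xi\in T_0$, consider the rational function $h_\xi=3\,\xi a/a=2\,\xi b/b$. At $z$, its polar part equals that of $3v(a)\,\xi\varpi/\varpi$, and also that of $2v(b)\,\xi\varpi/\varpi$. So it has at most a simple pole, and only when $s=2$. Thus $h_\xi\in H^0(\scrO(D_3))$. If $h_\xi=0$, then $\xi$ kills $a$ and $b$, and by (b) it kills the coordinates of $P$. It then kills all the chosen generators of $k_1$, so $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trdeg}]
Let $d_i=\deg D_i$. Suppose first that $d_1\geq d-1$. Applying Lemma~\ref{poles} to the filtration $T\supseteq\Ker\nu\supseteq T_0$ gives
$$\dim T\leq(d_1-d+1)+(d_2+3)+(d_3+1)\leq9d+3 .$$
Now suppose that $d_1\leq d-2$. Then $\nu=0$ on $T$. By \eqref{second} and Lemma~\ref{kernel}, the map $\xi\mapsto\nabla_\xi e$ has kernel $T_0$. Hence
$$\dim T\leq(d+2d_1+1)+(d_3+1)\leq d+3d_1+2\leq4d-4 .\qedhere$$
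\end{proof}

\begin{remark}
The bound is sharp. Choosing polynomials $x$, $y$, $a$ of degrees $2d$, $3d$, $4d$ and setting $b=y^2-x^3-ax$ gives $9d+3$ parameters.
\end{remark}

\section{Lifting of sections}

\begin{proof}[Proof of Theorem~\ref{points}]
Let $(a,b)$ be the minimal pair of $X$. Let $\Lambda$ be the complete local ring at $(a,b)$ of the space of pairs over $W$, so that $\dim\Lambda=10d+3$. The Weierstrass model of $X$ has only rational double points. By \cite{Ar1}, there is a complete local domain $\Lambda'$, finite over $\Lambda$ and of the same dimension, over which the universal Weierstrass surface has a simultaneous resolution $\pi\colon\mathcal X\to\Pee^1_{\Lambda'}$. This is a smooth proper algebraic space over $\Lambda'$ with closed fiber $X$, and $\sigma$ extends to it. If the fibers of $X$ are irreducible, no resolution is needed and $\mathcal X$ is projective.

We have $H^1(X;\scrO_X)=0$ and $h^2(X;\scrO_X)=d-1$. So the locus over which $\scrO_X(P)$ extends is defined by an ideal of $\Lambda'$ with at most $d-1$ generators. It follows that $\Lambda'$ has a quotient domain $\Lambda''$, of dimension at least $9d+4$, over which $\scrO_X(P)$ extends formally. By the existence theorem, it extends to a line bundle $\mathcal L$ on $\mathcal X_{\Lambda''}$.

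For every fiber $F$ of $X\to\Pee^1$, the group $H^1(F;\scrO_F(P))$ is dual to $H^0(F;\scrO_F(-P))=0$. Therefore $\pi_*\mathcal L$ is invertible and commutes with base change. It is trivial on $\Pee^1_k$, hence trivial on $\Pee^1_{\Lambda''}$. The zero scheme of a generator is flat over $\Lambda''$ with closed fiber $P$, so it is a section extending $P$. This section has infinite order on the generic fiber, since its specialization does.

Suppose that $p=0$ in $\Lambda''$. Since $\Lambda''$ is finite over $\Lambda$, the Zariski closure of the image of $\Spec\Lambda''$ in the space of pairs over $k$ has dimension at least $9d+4$. This contradicts Proposition~\ref{trdeg}. So $\Lambda''$ has characteristic zero, and it has a local homomorphism to a finite extension $R$ of $W$. Base change to $R$ gives the lifting.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tate}]
By \cite{Ta,Mi}, the Tate--Shafarevich group is finite if and only if all Frobenius invariant classes lie in the span of the divisor classes on $X_{\overline{\mathbb F}_p}$. It is enough to see that this span is the one in the statement. Here Hodge classes are taken with respect to any embedding in $\Cee$ of an algebraic closure of the fraction field of $R$.

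A Hodge class on a lifting is algebraic by the Lefschetz theorem, so its specialization is algebraic. Conversely, the N\'eron--Severi group is spanned over $\mathbb Q$ by the zero section, the fiber components and the sections of infinite order. By Theorem~\ref{points}, the class of each section of infinite order is the specialization of a Hodge class.
\end{proof}

\end{document}
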